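# N=1,2,4 Supergravity and Supersymmetric Gauge Theory in 2T-physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct supergravity in two-time physics and couple it to the N=2 and N=4 Yang–Mills theories of Bars and Kuo in 4+2 dimensions, for any compact gauge group. The gravitational part of the action is exactly the 2T gravity action of Bars. It is completed by a covariant gravitino term and by interactions obtained from ordinary supergravity through a substitution rule. The action is locally supersymmetric off shell, to all orders in the fermions, and the kinematic constraints follow from it. The proof rests on an exact identity: after a local change of variables, the 2T action is the one-time action plus Lagrange multipliers for homogeneity. The known flat N=1,2,4 theories are recovered when gravity is decoupled. The construction also gives supergravities in 10+2 and 11+2 dimensions, whose conformal shadows are ten-dimensional Einstein–Yang–Mills supergravity and eleven-dimensional supergravity.

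## I. Status of supersymmetry and gravity in 2T-physics

A 2T field theory lives in $d+2$ dimensions with two times. Its action is supported on a cone $W(X)=0$. Varying it yields kinematic equations, which reduce the fields to one-time (1T) "shadows" in $d$ dimensions, and dynamical equations for those shadows [1]. Bars and Kuo built supersymmetric gauge theories of this kind in flat 4+2 dimensions, first for N=1 [2] and then for N=2,4 [3]. Their supersymmetry (SUSY) is rigid. The 2T action for gravity was found by Bars [4] and analyzed by Bars and Chen [5]. Ref. [3] left open the problem of making that action supersymmetric and coupling it to the N=1,2,4 theories.

The closest later result is the super Yang–Mills theory in 10+2 dimensions of [6]. It allows a curved metric, but the metric does not transform, so SUSY survives only on special backgrounds. A 4+2 supergravity was announced there as work in preparation, and its expected scalar sector was described in [7]. To our knowledge its action and transformation laws have not appeared. The 10+2 completion was stated to be unfinished [6], and a 13-dimensional parent of eleven-dimensional supergravity was conjectured in [8].

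Some related constructions should be distinguished from ours. Preitschopf and Vasiliev formulated conformal gravity, with matter and gravitino fields, in curved $d+2$ dimensions [9]. They impose homogeneity from outside and integrate over one slice of the cone. They also noticed that derivatives transverse to the cone act as Lagrange multipliers, an idea that is central below. The twelve-dimensional theories of [10] use fixed null vectors or a MacDowell–Mansouri action and do not complete 2T gravity.

In this paper we solve the problem posed in [3]. For every 1T supergravity of the standard form (3.1), in $d=4,10,11$, we give an action in $d+2$ dimensions with these properties.

1. It is generally covariant, and its gravitational part is the action of [4,5], with no homogeneity imposed on any field.
2. It is invariant off shell, to all orders in the fermions, under local SUSY. The parameter is homogeneous along the rays of the cone and otherwise arbitrary. Two further terms remove even this restriction.
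3. Its kinematic equations follow from it, and its conformal shadow is the given 1T supergravity. The last statement uses the usual 2T assumption of homogeneous prolongations, which we spell out in Section IV.B.
4. For $d=4$ and suitable choices of the 1T theory, it reduces to the N=1,2,4 actions of [2,3] when gravity is decoupled.

The invariance of the 1T supergravities is taken from the literature. The new ingredients are the $d+2$ dimensional action, its exact first-order form, and the proof of its supersymmetry. The first-order form resembles the magnetic Carroll actions of [11], with the scale coordinate in place of time. Our results are classical, and we drop boundary terms.

## II. SO(d,2) frames, spinors and notation

The gravitational fields are a metric $G_{MN}$ and two scalars $W$ and $\Omega>0$. We define

$$
V_M=\tfrac12\partial_MW,\qquad \Omega=e^{-(d-2)u/2}. \tag{2.1}
$$

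We take configurations in which $\nabla W$ and $\nabla u$ span a Lorentzian plane near the cone. This plane has a null basis $\ell,k$ with $\ell\cdot k=1$ and

$$
\nabla W=2\ell+p\,k,\qquad \nabla u=\zeta\,\ell+\alpha\,k . \tag{2.2}
$$

We assume $\alpha>0$ and $2\alpha-p\zeta>0$. These conditions define an open set of off-shell configurations that contains the solutions of the kinematic equations. Note that $p=V\cdot V$.

The surfaces of constant $W$ and $u$ will be called leaves. They carry a Lorentzian metric $h_{\mu\nu}$ with frame $E_m$, and $h_M{}^N$ is the projector onto them. We use coordinates $(w=W,u,x^\mu)$ with $\partial_w$ orthogonal to the leaves. Then

$$
\ell=\alpha e_u+p\,\partial_w,\quad k=\zeta e_u+2\partial_w,\quad e_u=\partial_u-\beta^\mu\partial_\mu,\quad \sqrt G=\frac{\sqrt{-h}}{2\alpha-p\zeta}. \tag{2.3}
$$

We also align the SO(d,2) frame with $(E_m,\ell,k)$. These gauge choices are algebraic in the Taylor coefficients at $w=0$, so no field equation is lost. A prime on a field denotes $\partial_w$, and we write $p=p_0+qw+\dots$

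The connection coefficients are

$$
\begin{gathered}
K_{mn}=E_n\cdot\nabla_m\ell,\qquad \tilde K_{mn}=E_n\cdot\nabla_mk,\qquad \tau_m=k\cdot\nabla_m\ell,\\
\kappa=k\cdot\nabla_\ell\ell,\qquad \tilde\kappa=\ell\cdot\nabla_kk,\qquad b_m^{XY}=E_m\cdot\nabla_XY\quad(X,Y=\ell,k).
\end{gathered}\tag{2.4}
$$

The tensors $K,\tilde K$ are symmetric, with traces $\theta,\tilde\theta$. Thus $\nabla\cdot\ell=\theta+\kappa$ and $\Theta\equiv\nabla\cdot k=\tilde\theta+\tilde\kappa$.

The symbol $\simeq$ will mean equality on the cone up to terms that vanish with $p_0$, and, in a Lagrangian, up to integration by parts. The commutators of the vectors (2.3) with each other and with $E_m$ give

$$
\begin{gathered}
V\simeq\ell,\qquad \kappa\simeq q,\qquad b^{\ell\ell}\simeq0,\qquad b^{k\ell}\simeq\tau,\qquad b^{\ell k}_m\simeq E_m\ln\alpha-\tau_m,\\
\tau_m\simeq\tfrac12E_m\ln\alpha-\alpha\beta'_m,\qquad \tilde\kappa\simeq e_u\zeta-(k\alpha-q\zeta)/\alpha,\\
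K_{\mu\nu}\simeq\tfrac12\alpha\,\mathcal L_{e_u}h_{\mu\nu},\qquad \tilde K_{\mu\nu}\simeq h'_{\mu\nu}+\tfrac12\zeta\,\mathcal L_{e_u}h_{\mu\nu}.
\end{gathered}\tag{2.5}
$$

For any field $\Phi$ on the leaves we put

$$
D_u\Phi=\partial_u\Phi-R_a(\Phi). \tag{2.6}
$$

Here $R_a$ is the $d$-dimensional bosonic gauge transformation whose parameters $a$ are the $u$-components of the gauge fields. These are the diffeomorphism $\beta^\mu$, the rotation given by the spin connection $\omega_{mn}(e_u)$, and $\iota_{e_u}A$ for each gauge potential $A$.

The shadow metric is $g_{\mu\nu}=e^{-2u}h_{\mu\nu}$, with vielbein $e^m$. Vanishing torsion gives

$$
\alpha D_ue^m\simeq\Sigma^m{}_n\,e^n,\qquad \Sigma_{mn}\equiv K_{mn}-\alpha\eta_{mn}. \tag{2.7}
$$

So $\omega_{mn}(e_u)$ is fixed by the requirement that $D_ue$ be symmetric.

In $d$ dimensions we use Majorana spinors with the conventions of [12]. The bilinear $\bar\chi\gamma^{m_1\dots m_i}\lambda$ is symmetric under $\chi\leftrightarrow\lambda$ for $i=0,3$ and antisymmetric for $i=1,2$. In $d+2$ dimensions we take

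$$
\Gamma_m=\begin{pmatrix}\gamma_m&0\\0&-\gamma_m\end{pmatrix},\quad
\Gamma_\ell=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\Gamma_k=\begin{pmatrix}0&2\\0&0\end{pmatrix},\quad
\Psi=\begin{pmatrix}\chi\\ \rho\end{pmatrix},\quad \bar\Psi=(\bar\rho,\bar\chi). \tag{2.8}
$$

Raising indices gives $\Gamma^k=\Gamma_\ell$, $\Gamma^\ell=\Gamma_k$ and $\Gamma^{k\ell}=-\sigma_3$. For even $d$ the chirality matrix is $\Gamma_*=\gamma_*\otimes\sigma_3$. For $d=4$, the eight real components of $\Psi$ are equivalent to the complex **4** of SU(2,2) used in [3].

Inserting (2.4) in the spin connection $\frac14\omega_{AB}\Gamma^{AB}$ gives

$$
D_n\Psi=\begin{pmatrix}\nabla_n\chi-\frac12\tau_n\chi+K_{nm}\gamma^m\rho\\ \nabla_n\rho+\frac12\tau_n\rho-\frac12\tilde K_{nm}\gamma^m\chi\end{pmatrix},\qquad
D_\ell\Psi\simeq\begin{pmatrix}\alpha D_u\chi-\frac12q\chi\\ \alpha D_u\rho+\frac12q\rho-\frac12b^{\ell k}_m\gamma^m\chi\end{pmatrix}. \tag{2.9}
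$$

On spinors, $\nabla_n$ is the torsion-free, gauge covariant derivative of the leaf.

## III. 2T supergravity from 1T supergravity

We start from a two-derivative 1T supergravity in the Einstein frame, without auxiliary fields:

$$
S_{1T}=\int d^dx\sqrt{-g}\Big[\tfrac12R-\tfrac12\mathcal N_{IJ}(\varphi)H^I\!\cdot H^J-\tfrac12\bar{\hat\chi}\gamma^\mu\nabla_\mu\hat\chi-\tfrac12\bar{\hat\psi}_\mu\gamma^{\mu\nu\lambda}\nabla_\nu\hat\psi_\lambda+L_{int}\Big]+\int L_{top}. \tag{3.1}
$$

Flavor sums are implied, and hats mark the 1T fermions. The ingredients are as follows.

- Each $H^I$ is a $j$-form field strength. It is either $D\varphi$ for a scalar, a Yang–Mills curvature, or $dA$ for a higher form, possibly plus a Yang–Mills Chern–Simons three-form. The dot product includes $1/j!$, and $\mathcal N$ is positive definite.
- $L_{int}$ consists of terms $H\cdot B$, $B\cdot B$, mass terms and a potential, with coefficients depending on $\varphi$. Here $B$ is a fermion bilinear. Composite connections count as $H\cdot B$ terms, and $\epsilon$ tensors are traded for gamma matrices.
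- $L_{top}$ is a metric-independent $d$-form made of bosons.

All the theories used in Section V have this form.

Now promote every field to $d+2$ dimensions. Scalars and forms become scalars and forms, and each $\hat\chi$ becomes a spinor $\Psi$. Each gravitino becomes a vector-spinor, which enters only through its projection $h_M{}^N\Psi_N$. From now on $\Psi_M$ denotes this projection. Define $L^{2T}_{int}$ from $L_{int}$ by contracting all indices with $G_{MN}$ and substituting

$$
\begin{gathered}
\bar{\hat\chi}_1\gamma^{\mu_1\dots\mu_i}(\gamma_*)\hat\chi_2\ \to\ \bar\Psi_1V_Q\Gamma^{QM_1\dots M_i}(\Gamma_*)\Psi_2,\\
H\to\mathsf H\equiv e^{(j-1)u}H,\qquad \text{mass}\to e^{-u}\,\text{mass},\qquad \text{potential}\to e^{-2u}\,\text{potential}.
\end{gathered}\tag{3.2}
$$

The first rule applies to gravitini too. The action is

$$
S=S_G+2\int d^{d+2}X\sqrt G\,\delta(W)\,\Omega^2L+\int\delta(W)\,dW\wedge du\wedge L_{top}. \tag{3.3}
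$$

The first term is the 2T gravity action of [4,5],

$$
S_G=\int d^{d+2}X\sqrt G\Big\{\delta(W)\Big[\Omega^2R+\tfrac{4(d-1)}{d-2}(\partial\Omega)^2\Big]+\delta'(W)\Big[\Omega^2(4-\nabla^2W)+\partial W\cdot\partial\Omega^2\Big]\Big\}, \tag{3.4}
$$

and the remaining Lagrangian is

$$
\begin{aligned}
L&=-\tfrac12\mathcal N_{IJ}\mathsf H^I\!\cdot\mathsf H^J-\tfrac12L_{1/2}-\tfrac12L_{3/2}+L_{int}^{2T}+\tfrac1{16}J\cdot J,\\
L_{1/2}&=\bar\Psi\Big(V_Q\Gamma^{QM}D_M-\tfrac d2\Big)\Psi,\\
L_{3/2}&=\bar\Psi_M\Big(V_Q\Gamma^{QMNP}D_N+\tfrac{d-2}2\Gamma^{MP}\Big)\Psi_P,\qquad J_N=\bar\Psi_MV_Q\Gamma^{QM}\Psi_N .
\end{aligned}\tag{3.5}
$$

The $\Gamma^{MP}$ term and the $J\cdot J$ term do not come from the substitution (3.2). Their coefficients are fixed by the calculation below.

For example, applying (3.2) to the quartic terms of pure N=1 supergravity [12] gives the complete 4+2 dimensional action

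$$
S=S_G-\int d^6X\sqrt G\,\delta(W)\,\Omega^2\Big[L_{3/2}+\tfrac1{16}B^{RMN}(B_{RMN}+2B_{RNM})-\tfrac38J\cdot J\Big], \tag{3.6}
$$

with $B_{RMN}=\bar\Psi_RV^Q\Gamma_{QM}\Psi_N$.

We now evaluate (3.3) on the cone. No field equation is used in the rest of this section.

### A. The gravitational action

We need a double foliation formula of the type familiar from [13]. For any orthonormal or null frame, the Ricci identity gives

$$
R=(\nabla\cdot E_A)(\nabla\cdot E^A)-\nabla_ME_A^N\,\nabla_NE^{AM}-2\nabla\cdot\big(E^A\,\nabla\cdot E_A\big).
$$

Split the frame into $(E_m,\ell,k)$ and use the same identity on a leaf. In terms of (2.4), the result is

$$
\begin{aligned}
R={}&R_h+2\big(\theta\Theta+\tilde\theta\kappa-K\cdot\tilde K\big)+2\big[b^{\ell k}\!\cdot b^{k\ell}-b^{\ell\ell}\!\cdot b^{kk}-\tau\cdot(b^{\ell k}-b^{k\ell})\big]\\
&-2\nabla\cdot\big(k\,\nabla\cdot\ell+\ell\,\Theta-b^{\ell k}-b^{k\ell}\big),
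\end{aligned}\tag{3.7}
$$

where $K\cdot\tilde K=K^{mn}\tilde K_{mn}$. By (2.5), the square bracket is $\simeq\tau^2$.

Integrate the last line of (3.7) by parts against $\Omega^2\delta(W)$. The vectors $b$ are tangent to the leaves and drop out. What remains is

$$
\Omega^2\delta'(W)\,(4\nabla\cdot\ell+2p\Theta)-2(d-2)\,\Omega^2\delta(W)\,(\zeta\nabla\cdot\ell+\alpha\Theta). \tag{3.8}
$$

From (2.2) we have $\nabla^2W=2\nabla\cdot\ell+p\Theta+kp$. The total coefficient of $\delta'(W)$ in $S_G$ is therefore

$$
\nabla\cdot(\Omega^2\nabla W)+\Omega^2(4-2kp).
$$

Put $\mathfrak m=\sqrt G\,\Omega^2$, and use $(\nabla W)^2=4p$ and $kp=2p'+\zeta e_up$. The $w$ integral of the $\delta'(W)$ terms is

$$
-4(\mathfrak mp)''-\big[\mathfrak m(4-2kp)\big]'=-4\mathfrak m''p_0-4(1+q)\mathfrak m'+2(\mathfrak m\zeta e_up)' . \tag{3.9}
$$

The term $-4\mathfrak m''p_0$ is the only place in the whole action where a second $w$-derivative survives. We set it aside until Section III.C.

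Let $c=\Theta-(d-2)\zeta$, and let $i$ run over $(u,x^\mu)$. The definition of $\Theta$ gives $2\mathfrak m'=\mathfrak mc-\partial_i(\mathfrak m\zeta e_u^i)$. After one integration by parts the $\zeta e_uq$ terms cancel, and the last two terms of (3.9) are $\simeq-2\mathfrak m(1+q)c$.

The dilaton kinetic term equals $2(d-1)(d-2)\Omega^2\alpha\zeta$. Adding all contributions, the integrand of $S_G$ on the cone is

$$
\begin{aligned}
\mathfrak m\Big\{&R_h+2\tau^2-2\tilde K^{mn}(K_{mn}-q\eta_{mn})+2\Theta\big[\theta-(d-2)\alpha-1-q\big]\\
&+2(d-2)\zeta\big[1+(d-1)\alpha-\theta\big]\Big\}.
\end{aligned}\tag{3.10}
$$

As a check, the coefficients of $\tilde K$, $\Theta$ and $\zeta$ vanish together exactly when $K_{mn}=\eta_{mn}$ and $\alpha=q=1$. These are the values required by the homothety equations of [4,5].

In terms of $\Sigma_{mn}$, (3.10) becomes

$$
2\mathfrak m\Big\{\tfrac12R_h+\tau^2+P^{mn}\Sigma_{mn}+P_\alpha(\alpha-1)+P_q(q-1)\Big\},\qquad 2\mathfrak m\simeq\frac{e^{2u}\sqrt{-g}}{\alpha}, \tag{3.11}
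$$

where

$$
P^{mn}=c\,\eta^{mn}-\tilde K^{mn},\qquad P_\alpha=c+\Theta-\tilde\theta,\qquad P_q=\tilde\theta-\Theta. \tag{3.12}
$$

These relations are invertible. One finds successively $c=P_\alpha+P_q$, then $\tilde K$, then $\Theta$, and finally $\zeta=(\Theta-c)/(d-2)$.

### B. Gauge fields and fermions

Write $\mathsf H_\ell$, $\mathsf H_k$ and $\mathsf H_{\ell k}$ for the leaf components of $\iota_\ell\mathsf H$, $\iota_k\mathsf H$ and $\iota_k\iota_\ell\mathsf H$. Then

$$
-\tfrac12\mathcal N\,\mathsf H\cdot\mathsf H=-\tfrac12\mathcal N(\mathsf H\cdot\mathsf H)_{leaf}-\mathcal N\,\mathsf H_k\cdot\mathsf H_\ell+\tfrac12\mathcal N\,\mathsf H_{\ell k}\cdot\mathsf H_{\ell k}. \tag{3.13}
$$

The leaf term is $e^{-2u}$ times the corresponding term in (3.1). For a scalar or gauge potential $A$ we have $H_\ell\simeq\alpha D_uA$. A Chern–Simons form adds a multiple of $\mathrm{tr}(A_{YM}\wedge D_uA_{YM})$ to this, which is an invertible triangular mixing.

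For the fermions, write the upper components of $\Psi$ and $\Psi_\mu=(\psi_\mu,\rho_\mu)^T$ as

$$
\chi=e^{-u/2}\hat\chi,\qquad \psi_\mu=e^{u/2}\hat\psi_\mu . \tag{3.14}
$$

The spin-1/2 operator is $V_Q\Gamma^{QM}D_M\simeq\Gamma_\ell\Gamma^nD_n-\sigma_3D_\ell$. Using (2.9) and $\bar\chi\gamma^m\chi=0$, we get

$$
L_{1/2}\simeq\bar\chi\gamma^m\nabla_m\chi-\alpha\bar\rho D_u\chi+\alpha\bar\chi D_u\rho+(\theta+q-d)\bar\rho\chi .
$$

Integrate the third term by parts, using $\partial_i(\mathfrak m\alpha e_u^i)\simeq\mathfrak m[\theta-(d-2)\alpha]$. This gives

$$
L_{1/2}\simeq e^{-2u}\bar{\hat\chi}\gamma^\mu\nabla_\mu\hat\chi-2\alpha e^{-u/2}\bar\rho D_u\hat\chi+\big[(d-1)(\alpha-1)+(q-1)\big]\bar\rho\chi . \tag{3.15}
$$

The gravitino derivative term involves only the curl of $\Psi_M$ along the cone. It equals

$$
\bar\Psi_m\Gamma_\ell\Gamma^{mnr}D_n\Psi_r+\bar\Psi_m\sigma_3\Gamma^{mn}(D_\ell\Psi_n-D_n\Psi_\ell).
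$$

Let $Y=\bar\rho_m\gamma^{mn}\psi_n=\bar\psi_m\gamma^{mn}\rho_n$. The symmetry properties of the bilinears give

$$
\bar\psi_m\gamma^{mnr}\psi_r=0,\qquad \bar\psi_m\gamma^{mn}\gamma^r\psi_n\simeq2J^r,\qquad \bar\Psi_M\Gamma^{MP}\Psi_P=2Y .
$$

Then (2.9) yields

$$
\begin{aligned}
L_{3/2}\simeq{}&\bar\psi_m\gamma^{mnr}\nabla_n\psi_r+K_{ns}\bar\psi_m\gamma^{mnr}\gamma^s\rho_r+(d-2-q)Y+b^{\ell k}\!\cdot J\\
&+\alpha\big(\bar\rho_\mu\gamma^{\mu\nu}D_u\psi_\nu-\bar\psi_\mu\gamma^{\mu\nu}D_u\rho_\nu\big),
\end{aligned}
$$

where $\gamma^{\mu\nu}$ is built from the frame $E_m$.

Since $\gamma^{mnr}\gamma_n=-(d-2)\gamma^{mr}$, the second term is $-(d-2)\alpha Y$ plus a term linear in $\Sigma$. The density $\mathfrak m\alpha\gamma^{\mu\nu}$ has no explicit $u$ dependence when it is written in terms of $e^m$. Integrating the last term by parts therefore doubles the term before it, again up to a term linear in $\Sigma$. With (3.14) we obtain

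$$
\begin{aligned}
L_{3/2}\simeq{}&e^{-2u}\bar{\hat\psi}_\mu\gamma^{\mu\nu\lambda}\nabla_\nu\hat\psi_\lambda+2\alpha e^{u/2}\bar\rho_\mu\gamma^{\mu\nu}D_u\hat\psi_\nu\\
&-\big[(d-3)(\alpha-1)+(q-1)\big]Y+J^m(E_m\ln\alpha-\tau_m)+\Sigma_{mn}Y^{mn}.
\end{aligned}\tag{3.16}
$$

Here $Y^{mn}$ is an algebraic bilinear in $\rho_r$ and $\psi_s$, and the first term is the 1T expression built from $e^m$. Without the $\Gamma^{MP}$ term in (3.5), the coefficient of $Y$ would not vanish at $\alpha=q=1$, and the gravitino would acquire the wrong weight.

The terms containing $\tau$ in (3.11) and (3.16) combine with the last term of $L$ into a square,

$$
\tau^2+\tfrac12\tau\cdot J+\tfrac1{16}J\cdot J=\big(\tau+\tfrac14J\big)^2. \tag{3.17}
$$

This is the reason for the $J\cdot J$ term in (3.5).

It remains to treat the interactions. When $p_0=0$, the bilinear in (3.2) has the frame components $\bar\Psi_1\Gamma^{kA_1\dots A_i}\Psi_2$. By antisymmetry, no $A$ can equal $k$. If every $A$ is a leaf index, the bilinear is $e^{-u}$ times the 1T bilinear. The other components carry one upper index $\ell$ and are linear in $\rho$.

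An upper index $\ell$ cannot contract with another bilinear, since that needs an upper index $k$. It cannot contract with a projected gravitino either. It can only contract with a field strength, where it produces $\mathsf H_\ell$. Hence

$$
L^{2T}_{int}\simeq e^{-2u}L_{int}+\mathsf H_\ell\cdot(\text{bilinears linear in }\rho). \tag{3.18}
$$

Finally, the last term of (3.3) is exactly $\int du\int_{leaf}L_{top}$.

### C. The first-order form

Collect the shadow fields as $\Phi=(e^m,\varphi,A,\hat\chi,\hat\psi_\mu)$. At this stage they are arbitrary functions of $u$ and $x$. Besides $\Phi$, $a$, $p_0$, $\alpha$ and $q$, the action depends only on

$$
\rho,\ \rho_\mu,\qquad \tilde K,\ \Theta,\ \zeta,\ \tau,\qquad \mathsf H_k,\ \mathsf H_{\ell k},\qquad \mathfrak m''. \tag{3.19}
$$

We define these quantities for all $p_0$ by their expressions at $p_0=0$. They are independent variables. Indeed, by (2.3) and (2.5), $\tilde K,\Theta,\tau,\mathfrak m''$ are invertibly related to $h',\alpha',\beta',\alpha''$. Likewise $\mathsf H_k$ and $\mathsf H_{\ell k}$ are invertibly related to the $w$-derivatives of the scalars and of the potentials tangent to the cone.

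By (3.11) and (3.13)–(3.18), the terms built purely from leaf components sum to the 1T Lagrangian, with a factor $1/\alpha$ on its metric-dependent part. We reorganize the action in five steps.

1. The coefficients of $D_u\hat\chi$ and $D_u\hat\psi_\mu$ are invertible linear functions of $\rho$ and $\rho_\mu$. For the gravitino, this holds because $\gamma^{mn}$ has the inverse $\gamma_m\gamma_n/(d-1)-\eta_{mn}$. Take these coefficients as new variables.
2. The coefficients of $D_u\varphi$ and $D_uA$ are invertible linear functions of $\mathsf H_k$, shifted by the bilinears in (3.18). Take them as new variables.
3. The terms proportional to $\Sigma$, $\alpha-1$ and $q-1$ in (3.15) and (3.16) shift $P^{mn}$, $P_\alpha$ and $P_q$. So do the difference $1/\alpha-1$ and the term $J^mE_m\ln\alpha$, after integration by parts. The shifts depend only on $\Phi$, $\alpha$, $\rho$ and $\rho_\mu$. Take the full coefficients of $D_ue$, $\alpha-1$ and $q-1$ as new variables.
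4. Rescale $\tau+\frac14J$ and $\mathsf H_{\ell k}$ to variables $t$ whose quadratic form $\langle t,t\rangle$ has constant coefficients.
5. Every term discarded under $\simeq$ is proportional to $p_0$ or to its derivatives along the cone. After integration by parts these terms shift $-4\mathfrak m''$ by an expression that has no second $w$-derivatives. Call the result $\Pi_p$.

Each step has a local inverse, because the shifts involve only variables that are unchanged or have already been treated. We arrive at the exact off-shell identity

$$
\boxed{\,S=\int du\Big\{S_{1T}[\Phi]+\int d^dx\,\Big[\Pi\cdot D_u\Phi+\Pi_p\,p_0+\Pi_\alpha(\alpha-1)+\Pi_q(q-1)+\langle t,t\rangle\Big]\Big\}.\,} \tag{3.20}
$$

No field has been added. The multipliers $\Pi$ are the prolongations of the bosons off the cone and the lower halves of the spinors. Any variation that leaves all the variables in (3.20) fixed is a gauge symmetry of (3.3).

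## IV. Local supersymmetry in d+2 dimensions

We use two properties of the 1T theory. First, $S_{1T}$ is invariant under the bosonic gauge transformations $R_\lambda(\Phi)$ and under local SUSY $Q_\varepsilon(\Phi)$. Second, the SUSY rules are covariant:

$$
\dot Q_\varepsilon R_\lambda-\dot R_\lambda Q_\varepsilon=-Q_{\lambda\cdot\varepsilon}+R_{b(\lambda,\varepsilon)} . \tag{4.1}
$$

A dot over $Q$ or $R$ denotes its linearization in $\Phi$, which is a differential operator along the leaves. The symbol $\lambda\cdot\varepsilon$ is the gauge variation of the parameter. The term $b(\lambda,\varepsilon)$ occurs only for a two-form with a Chern–Simons coupling, where it is a two-form gauge transformation.

It is convenient to treat the Lorentz part $a_{mn}$ of $a$ as independent, and to give the multiplier of $D_ue$ an antisymmetric part $\Pi^{[mn]}$. By (2.7), this adds to (3.20) the product of $a_{mn}-\omega_{mn}(e_u)$ with a shifted $\Pi^{[mn]}$. The two new fields are auxiliary. Eliminating them returns (3.20) and preserves all symmetries [14].

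### A. Off-shell SUSY transformations

Let $\varepsilon(u,x)$ obey

$$
D_u\varepsilon\equiv\partial_u\varepsilon-a\cdot\varepsilon=0 . \tag{4.2}
$$

It is then an arbitrary function on one leaf. Let $\boldsymbol\epsilon$ be a $d+2$ dimensional spinor with upper half $e^{u/2}\varepsilon$. When the kinematic equations hold, (2.9) shows that (4.2) is the upper half of $V\cdot D\boldsymbol\epsilon=0$. This homogeneity condition also appears in [6], but no further differential condition is needed here.

The transformations are

$$
\delta\Phi=Q_\varepsilon(\Phi),\qquad \delta a=b(a,\varepsilon),\qquad \delta\Pi=-\dot Q_\varepsilon^{\,T}\,\Pi . \tag{4.3}
$$

The transpose is defined by integration by parts along the leaves. The fields $W$, $\Omega$ and the other variables in (3.20) are inert. The rule for $\Pi$ is the usual extension of a point transformation to conjugate momenta.

To prove invariance, vary (2.6) and use (4.1):

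$$
\begin{aligned}
\delta(D_u\Phi)&=\dot Q_\varepsilon\,\partial_u\Phi+Q_{\partial_u\varepsilon}-\dot R_aQ_\varepsilon-R_{\delta a}\\
&=\dot Q_\varepsilon\,D_u\Phi+Q_{D_u\varepsilon}+R_{b(a,\varepsilon)-\delta a}\\
&=\dot Q_\varepsilon\,D_u\Phi .
\end{aligned}\tag{4.4}
$$

This is cancelled by $\delta\Pi$ in $\int\Pi\cdot D_u\Phi$. The term $S_{1T}[\Phi]$ is invariant at each $u$, and the remaining terms of (3.20) are inert. Therefore $\delta S=0$. Neither kinematic nor dynamical equations were used, and there was no expansion in the fermions.

The transformations of the original fields follow by inverting the five steps of Section III.C. They are local, and they are covariant because $\ell$, $k$ and the leaves are defined geometrically. For a boson they have the form $\delta_0+W\delta_1+W^2\delta_2$. The term $\delta_0$ produces the required variation on the cone, and $\delta_1,\delta_2$ are then chosen in turn to produce the required variations of the $w$-derivatives. These terms play the role of the $X^2$ terms in the flat transformations of [2,3].

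On the shadow fields the algebra is that of the 1T theory, leaf by leaf.

### B. Equations of motion and the conformal shadow

Varying the multipliers and $t$ in (3.20) gives the kinematic equations

$$
p_0=0,\qquad q=1,\qquad \alpha=1,\qquad D_u\Phi=0,\qquad t=0 . \tag{4.5}
$$

The first two say that $V\cdot V=W+O(W^2)$. The third says that $V\cdot\partial\Omega=-\frac{d-2}2\Omega$ on the cone. The last two give the homothety of the leaf metric, the homogeneity of the fermions, the conditions $\iota_VH=0$, and $\tau=-\frac14J$. Varying $p_0$, $\alpha$ and $q$ sets their multipliers to zero.

In the gauge $a=0$ the shadow fields depend only on $x$. Writing $\mathcal E=\delta S_{1T}/\delta\Phi$, the equation for $\Phi$ is

$$
\partial_u\Pi=\mathcal E(\Phi),\qquad\text{so that}\qquad \Pi=\Pi_0(x)+u\,\mathcal E(\Phi). \tag{4.6}
$$

The coordinate $u$ is the logarithm of the scale. As usual in 2T field theory, we require the prolongations to be homogeneous, with no logarithms. The flat theory needs the same requirement, because a term $X^2\phi_1$ in a scalar contributes $4(X\cdot D+3)\phi_1$ to $D^2\phi$ on the cone.

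With this requirement, (4.6) gives $\mathcal E(\Phi)=0$, the full set of 1T supergravity equations. Conversely, every 1T solution extends to a solution of (3.3) by taking $\Pi=0$. The function $\Pi_0$ is restricted only by the linear Gauss laws that come from varying $a$. It does not affect the shadow and can be shifted to zero within the space of solutions. This is the freedom in the prolongations that 2T field theory treats as gauge [5].

### C. Unconstrained SUSY parameter

To remove (4.2), introduce a gauge field $\xi$ for SUSY along $u$. It may be identified with the upper half of the component $V^M\Psi_M$ that was projected out above. Because the 1T algebra closes only on shell, we also need a multiplier $Z$ for each shadow field. Consider

$$
S_{ext}=S+\int du\,d^dx\,\big[-\Pi\cdot Q_\xi(\Phi)+Z\cdot\mathcal E(\Phi)\big]. \tag{4.7}
$$

Combine the parameters as $\Lambda=(\lambda,\varepsilon)$ and the gauge fields as $\mathsf a=(a,\xi)$. Put $\mathsf R_\Lambda=R_\lambda+Q_\varepsilon$ and $\mathcal D\Phi=\partial_u\Phi-\mathsf R_{\mathsf a}$. On-shell closure of the 1T algebra means that

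$$
\dot{\mathsf R}_\Lambda\mathsf R_{\mathsf a}-\dot{\mathsf R}_{\mathsf a}\mathsf R_\Lambda=\mathsf R_{f(\Lambda,\mathsf a)}+M(\Lambda,\mathsf a)\,\mathcal E , \tag{4.8}
$$

with local $f$ and $M$ [14]. For completely arbitrary $\Lambda(u,x)$, take

$$
\delta\Phi=\mathsf R_\Lambda,\quad \delta\mathsf a=\partial_u\Lambda+f(\Lambda,\mathsf a),\quad \delta\Pi=-\dot{\mathsf R}_\Lambda^T\Pi,\quad \delta Z=\dot{\mathsf R}_\Lambda Z-M^T\Pi . \tag{4.9}
$$

The computation (4.4) now gives $\delta(\mathcal D\Phi)=\dot{\mathsf R}_\Lambda\mathcal D\Phi+M\mathcal E$. Hence $\int\Pi\cdot\mathcal D\Phi$ varies into $\int\Pi\cdot M\mathcal E$.

Next differentiate the identity $\int\mathcal E\cdot\mathsf R_\Lambda=0$ in the direction $Z$. This shows that the variation of $\mathcal E$ in $\int Z\cdot\mathcal E$ cancels against the first term of $\delta Z$. The second term of $\delta Z$ contributes $-\int\Pi\cdot M\mathcal E$. Thus $\delta S_{ext}=0$ for an unconstrained parameter.

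In this version the equation for $Z$ imposes $\mathcal E=0$ directly, so the assumption about logarithms is not needed. Setting $\xi=Z=0$ returns (3.3).

## V. N=2 and N=4 Super Yang–Mills coupled to supergravity in 4+2 dimensions

Let $\mathcal G$ be any compact gauge group, of dimension $n$. For N=1 we use the general matter-coupled supergravity of [15].

For N=2 we use the gauged supergravity of [16] with scalar manifold

$$
\frac{SU(1,n)}{U(n)}\times\frac{Sp(m,1)}{Sp(m)\times Sp(1)} . \tag{5.1}
$$

The group acts on the first factor through the adjoint representation and on the second through any homomorphism to $Sp(m)$. This covers all the hypermultiplet representations of [3]. It also covers pseudoreal half-hypermultiplets, which were not included there. Other electrically gauged special Kähler and quaternionic manifolds can be used in the same way.

For N=4 we use supergravity with $n$ vector multiplets, gauging $\mathcal G\subset SO(n)\subset SO(6,n)$ [17]. Its scalars are a complex field $\mathcal S$ and an $SO(6,n)$ matrix $\mathcal M_{IJ}$. The bosonic part of (3.3) is

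$$
\begin{aligned}
S^{N=4}_{bos}={}&S_G+2\int d^6X\sqrt G\,\delta(W)\Big\{\Omega^2\Big[\tfrac1{16}D_M\mathcal M_{IJ}D^M\mathcal M^{IJ}-\frac{\partial\mathcal S\cdot\partial\bar{\mathcal S}}{4(\mathrm{Im}\,\mathcal S)^2}\Big]\\
&\qquad-\tfrac14\mathrm{Im}\,\mathcal S\ \mathcal M_{IJ}F^I_{MN}F^{JMN}-\Omega^4\,U(\mathcal S,\mathcal M)\Big\}\\
&+\tfrac12\int\delta(W)\,dW\wedge du\wedge\mathrm{Re}\,\mathcal S\ \eta_{IJ}F^I\wedge F^J,
\end{aligned}\tag{5.2}
$$

where $U$ is the 1T potential. The fermionic terms are given by (3.2) and (3.5). By Section IV, these theories have N=1, 2 and 4 local supersymmetries respectively.

### A. The flat limit

Each of these 1T theories has a Minkowski vacuum with unbroken $\mathcal G$. For N=1 we choose canonical kinetic terms and a cubic superpotential. The vacuum lifts to

$$
G_{MN}=\eta_{MN},\qquad W=X^2,\qquad \Omega=(y\cdot X)^{-1}, \tag{5.3}
$$

where $y$ is a constant null vector.

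Freeze the supergravity multiplet at these values. Scale the matter fields by a small number $s$, and the gauge and Yukawa couplings by $1/s$. The terms of order $s^2$ in (3.1) form the rigid N=1, 2 or 4 gauge theory. They consist of canonical kinetic terms, Yukawa couplings and a quartic potential.

In the corresponding terms of (3.3), put $\phi=\Omega\varphi$ and $\lambda=\Omega\Psi$. The background satisfies $\partial^2\Omega=0$ and $X\cdot\partial\Omega=-\Omega$. Together with $\bar\Psi\Gamma^{MN}\Psi=0$, these give

$$
\begin{aligned}
-\int\delta(X^2)\,\Omega^2(D\varphi)^2&=\int\delta(X^2)\,\phi\,D^2\phi,\\
\int\delta(X^2)\,\Omega^2L_{1/2}&=\int\delta(X^2)\,\bar\lambda\,(X\cdot\Gamma)(\Gamma\cdot D)\lambda .
\end{aligned}\tag{5.4}
$$

The first line uses $\partial_M[\delta'(X^2)\Omega^2X^M]=0$. The second uses $\partial_M[\delta(X^2)X^M]=4\delta(X^2)$.

The Yang–Mills term contains no $\Omega$. The Yukawa terms $\Omega^3\varphi\,\bar\Psi(X\cdot\Gamma)\Psi$ become $\phi\,\bar\lambda(X\cdot\Gamma)\lambda$, and the potential $\Omega^4\varphi^4$ becomes $\phi^4$. The vector $y$ has therefore disappeared. Up to normalization and the passage to Weyl notation, we have obtained the flat actions of [2,3], with their rigid SU(2,2|N) symmetry.

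### B. Supergravity in 10+2 and 11+2 dimensions

Sections III and IV apply equally to $d=10$ and $d=11$.

Ten-dimensional Einstein–Yang–Mills supergravity [18] gives a theory in 10+2 dimensions with 32-component Majorana–Weyl spinors. Its Yang–Mills term carries the factor $\Omega^2e^{2u}=\Omega^{2(d-4)/(d-2)}$. If gravity is decoupled on a background that obeys the homothety equations, the rescaling $\lambda=\Omega\Psi$ gives the action of [6]. Before decoupling, the geometry transforms under SUSY, so the condition that [6] imposes on the background is absent.

Eleven-dimensional supergravity [19] gives a theory in 11+2 dimensions with fields $G_{MN}$, $W$, $\Omega$, $A_{MNP}$ and a 64-component Majorana gravitino. Its conformal shadow is eleven-dimensional supergravity, as conjectured in [8].

## VI. Physics consequences and future directions

The N=2 and N=4 gauge theories in 4+2 dimensions are flat limits of locally supersymmetric theories, and 2T gravity has supersymmetric completions in 4+2, 10+2 and 11+2 dimensions. In each case the conformal shadow contains exactly the fields of the 1T supergravity.

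It was anticipated in [3] that coupling to 2T supergravity might restrict the allowed shadows. Our result limits what can be expected at the classical two-derivative level. Once general scalar couplings of the kind introduced in [7] are admitted, every supergravity of the form (3.1) occurs, including those with masses. Restrictions must then come from additional assumptions, such as a particular form of the scalar kinetic terms.

Two features of the construction point to further work. The dilaton is inert and the shadow is a Poincaré supergravity, so special supersymmetry appears only in the flat limit. A version in which $\Omega$ belongs to a compensating multiplet would display local SU(2,2|N) more directly. We have also not addressed quantization. The first-order form (3.20) is a natural starting point for it, because the prolongations appear there as conjugate momenta.
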